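\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\p}{\partial}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\begin{document}

\begin{center}
{\LARGE Separable black holes in six and more dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{8mm}

\begin{abstract}
The five--dimensional black ring has a separable base. Chervonyi argued that this property is lost for $D>5$, assuming that the unknown rings lie in one family with the Myers--Perry black holes and treating the rotation perturbatively. We remove both restrictions and classify the solutions that have the property. For $D\ge6$, a regular asymptotically flat vacuum black hole with $\mathbb{R}\times U(1)\times SO(D-3)$ symmetry has a separable base if and only if it is a singly spinning Myers--Perry solution. Nothing is assumed about the topology of the horizon, the number of its components, or the angular momentum. In particular, black rings, black Saturns and bumpy black holes with this symmetry are not separable.
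\end{abstract}

\newpage

\section{Introduction}

The Myers--Perry black holes \cite{MP} are known explicitly in every dimension, while vacuum black rings have been found in closed form only in $D=5$ \cite{ER}. For $D\ge6$ rings have been constructed by matched asymptotic expansions \cite{Thin} and numerically \cite{KKR,DSW}. The same sector, with rotation in one plane and isometry group $\mathbb{R}\times U(1)\times SO(D-3)$, contains bumpy black holes of spherical topology \cite{DSW,Bumpy}, and it is expected to contain black Saturns and multiple rings \cite{Thin}.

Separation of variables is a natural guide in the search for exact metrics. The strongest classification of this kind states that an Einstein space with a principal conformal Killing--Yano tensor belongs to the Kerr--NUT--(A)dS family \cite{CKY}. That hypothesis already fails for the five--dimensional ring, which has a weaker hidden symmetry: the Hamilton--Jacobi equation separates for null geodesics of zero energy. Equivalently, the base of the time fibration has a conformal Killing tensor \cite{Durkee}.

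Chervonyi \cite{Ch} asked whether this weaker property survives in higher dimensions. He found three such tensors on the Tangherlini base and observed that a small Myers--Perry rotation preserves two of them in $D=5$, but only one in $D>5$. This excludes a separable ring provided that the ring belongs to a separable family which also contains the slowly rotating Myers--Perry solutions. The argument does not apply to a ring outside such a family, or to the other black holes listed above.

In this paper we prove the following statement. Its terms are defined in Section \ref{SecSep}.

\medskip\noindent
{\bf Theorem.} {\it Let $D\ge6$. A regular asymptotically flat vacuum black hole with $\mathbb{R}\times U(1)\times SO(D-3)$ symmetry has a separable base if and only if it is a Myers--Perry black hole with at most one rotation.}
\medskip

Separability is assumed only on some open set, and the horizon may be disconnected. The proof borrows two ideas. Counting the zeros of the holomorphic differential defined by a conserved quantity is due to Kolokoltsov \cite{Kol}; see also \cite{BK}. The linear equation (\ref{Weq}) for the volume of the symmetry orbits appears, for static metrics, in the work of Charmousis and Gregory \cite{CG}. Uniqueness theorems of a similar type have been obtained by other methods for supersymmetric AdS$_5$ black holes \cite{AdS}.

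In Section \ref{SecSep} we show that separable coordinates must be either ring--like or spheroidal. Section \ref{SecRing} shows that the first case leads to the Tangherlini solution, and Section \ref{SecSph} that the second leads to the Myers--Perry solution. The field equations are collected in Appendix \ref{AppEq}, and an algebraic step is carried out in Appendix \ref{AppAlg}.

\section{Separability of the base}
\label{SecSep}

Set $n=D-4\ge2$ and $N=n+1$. We consider vacuum metrics
\begin{equation}\label{Metric}
ds^2=-e^{2U}(dt+\omega\,d\phi)^2+\Big[\rho^2e^{-2U}d\phi^2+\lambda\,(du^2+dv^2)+R^2d\Omega_n^2\Big],\qquad \lambda=e^{2\sigma}.
\end{equation}
The bracket is the base. All functions live on the two--dimensional orbit space $\cQ$, on which $\zeta=u+iv$ is a local isothermal coordinate. The symbol $e^{2U}$ stands for $-g_{tt}$, which is negative in an ergoregion.

By a {\it regular asymptotically flat black hole} we mean a metric (\ref{Metric}) with the following properties.
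\begin{enumerate}
\item $\cQ$ is simply connected, and compact apart from one end. Its boundary is a finite chain of segments that meet at right angles. Each segment is an axis of $\p_\phi$, an axis where $S^n$ shrinks, or a non--degenerate Killing horizon of some $\p_t+\Omega_H\p_\phi$. At least one segment is a horizon.
\item In isothermal coordinates that straighten the boundary, the functions $\lambda>0$, $g_{tt}$, $g_{t\phi}$, $g_{\phi\phi}$, $R^2$ are real analytic and even across each segment. The function $\rho$ vanishes only on $\phi$--axes and horizons, $R$ vanishes only on sphere axes, and these zeros are simple.
\item The end is covered by an isothermal coordinate $z=x+iy$ with $x,y\ge0$. In this coordinate the functions
\begin{equation}\label{AF}
U,\qquad \sigma,\qquad \ln(\rho/x),\qquad \ln(R/y),\qquad |z|\,\omega/x^2
\end{equation}
have $j$-th derivatives of order $|z|^{-\nu-j}$ for all $j\ge0$, with some $\nu>D-4$. (The physical falloff is $\nu=D-3$.)
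\end{enumerate}
Conical singularities are allowed on bounded $\phi$--axes. Smooth degenerate horizons with compact sections cannot occur in this class, so nothing is lost by omitting them.\footnote{By (\ref{E1}), $\Box\ln R=(n-1)/R^2>0$. On a degenerate Killing horizon, Gaussian null coordinates reduce the wave operator on an invariant function to the Laplacian of a section plus a first--order tangential term. This is non--positive at the maximum of $R$ on the section.}

Up to the factor $\lambda$, the geodesic Hamiltonian of the base is
\begin{equation}\label{Ham}
\cH=p_u^2+p_v^2+V_1\,p_\phi^2+V_2\,J^2,\qquad V_1=\frac{\lambda e^{2U}}{\rho^2},\qquad V_2=\frac{\lambda}{R^2},
\end{equation}
where $J^2$ is the squared angular momentum on $S^n$. A conformal Killing tensor of rank two is a function $I$, quadratic in the momenta, such that $\{\cH,I\}$ is a multiple of $\cH$. It is trivial if it is a multiple of $\cH$ plus a constant combination of $p_\phi^2$ and $J^2$. We call the base {\it separable} if it has a non--trivial conformal Killing tensor, invariant under $U(1)\times SO(D-3)$, over some open subset of $\cQ$. If the equation $\cH=0$ separates in any coordinates on $\cQ$, the separation constant provides such a tensor.

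\subsection*{The holomorphic differential}

Invariance gives $I=K^{ab}p_ap_b+K^ap_ap_\phi+k_1p_\phi^2+k_2J^2$ with $a,b=u,v$. Since $\cH$ is even in $p_\phi$, the second term is conserved by itself. If it is non--zero, we replace $I$ by $(K^ap_a)^2$. Subtracting a multiple of $\cH$, we may then assume that
\begin{equation}
I=\mathrm{Re}\left[P\,(p_u-ip_v)^2\right]+k_1p_\phi^2+k_2J^2 .
\end{equation}
The terms of $\{\cH,I\}$ cubic in $p_u,p_v$ force $P$ to be holomorphic. It transforms as the coefficient of $\p_\zeta^2$, and we say that it has weight two.

If $P\equiv0$, the remaining terms make the $k_i$ constant and $I$ is trivial. Otherwise we choose a coordinate in which $P=1$. The remaining terms then give $\p_uk_i=\p_uV_i$ and $\p_vk_i=-\p_vV_i$, so $\p_u\p_vV_i=0$ and the variables separate. Since $V_i|d\zeta|^2$ is invariant, in a general coordinate this condition reads
\begin{equation}\label{Darboux}
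\mathrm{Im}\left(V_iP''+3\,\p_\zeta V_i\,P'+2\,\p_\zeta^2V_i\,P\right)=0,\qquad i=1,2.
\end{equation}
Take the flat--space potential $V=v^{-2}$ and a function $P$ that is real on $v=0$. The Taylor expansion of the left side in $v$ is $-\frac{1}{15}vP^{(5)}(u)+\dots$, where the dots contain only higher derivatives of $P$. The solutions are therefore the real polynomials of degree at most four. The even ones also solve the equation with $V=u^{-2}$.

A local solution of (\ref{Darboux}) extends to all of $\cQ$, boundary included. To see this, take a small disc around any point of $\cQ$ on which $V_2(\zeta,\bar\zeta)$ can be complexified, with the sphere axis, if present, at $v=0$. Suppose $P$ is known near an interior point $\zeta_0$ of $\cQ$ in this disc. Treat $\zeta$ and $\bar\zeta$ as independent and fix $\bar\zeta=\bar\zeta_0$. Then (\ref{Darboux}) with $i=2$ is a linear inhomogeneous ODE for $P(\zeta)$ with non--vanishing leading coefficient $V_2(\zeta,\bar\zeta_0)$. It has a singular point only if the sphere axis is present, and this point, $\zeta=\bar\zeta_0$, lies outside $\cQ$. Thus $P$ continues along every path, and it is single valued because $\cQ$ is simply connected. Both equations (\ref{Darboux}) persist by analyticity. We denote the real vector space of solutions by $\cP$.

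Next consider the end. The double poles of $V_1$ and $V_2$ in (\ref{Darboux}) force $P$ to be real on $x=0$ and on $y=0$. Hence $P$ extends to an even function of large $z$ with real Laurent coefficients. Applying $\p_z$ to (\ref{Darboux}) expresses $V_iP'''$ linearly through $P,P',P''$ and their conjugates. We use $i=1$ for $x\ge y$ and $i=2$ for $y\ge x$, so that $|\p^jV_i|\le C|z|^{-j}V_i$. Gronwall's inequality for $(P,zP',z^2P'')$ along rays then shows that $P$ grows at most like a power. By scaling, its leading power solves (\ref{Darboux}) with $V=y^{-2}$. Thus every non--zero $P\in\cP$ behaves, up to a real factor, as
\begin{equation}\label{Growth}
P\sim z^4,\qquad P\sim z^2\qquad\mbox{or}\qquad P\sim1 .
\end{equation}
We call the first case {\it ring--like}, since it is the one realized by the five--dimensional ring.

\subsection*{Counting the corners}

Map $\cQ$ conformally onto the upper half of a plane with coordinate $Z$, sending the end to infinity. Then $Z\propto z^2$ at large $z$, and $Z-Z_c\propto\zeta^2$ near each corner $Z_c$.

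Let $\Pi\not\equiv0$ be holomorphic on $\cQ$, of even weight $d$, real on the boundary, and of order $z^j$ at infinity. In the coordinate $Z$ it becomes $\Pi\,(dZ/d\zeta)^d$. By reflection this is a polynomial of degree at most $(j+d)/2$, with a zero of order at least $d/2$ at each corner. Therefore
\begin{equation}\label{Count}
\mbox{number of corners}\ \le\ 1+j/d .
\end{equation}
There are at least two corners, namely the ends of a horizon.

An element of $\cP$ need not be real on a horizon with $\Omega_H=0$. However, the $V_i$ are even across each segment. If the segment lies at $v=0$, the map $P(\zeta)\mapsto\overline{P(\bar\zeta)}$ is therefore a linear involution of $\cP$, and its determinant is $\pm1$.

Suppose that $\cP\neq0$ has no ring--like element, so that $\dim\cP\le2$ by (\ref{Growth}). If the dimension is two, choose a basis $P_1\sim z^2$, $P_2\sim1$. Each involution multiplies the Wronskian by $\pm1$, so $\Pi=(P_1P_2'-P_2P_1')^2$ is real on the boundary. It has $d=6$ and $j=2$, which contradicts (\ref{Count}). Hence $\dim\cP=1$. Then $\Pi=P^2$ is real on the boundary and has $d=4$, $j\le4$, so (\ref{Count}) is saturated.

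We conclude that {\it a separable base either admits a ring--like $P$, or it has exactly two corners and $\cP$ is spanned by $(Z-Z_1)(Z-Z_2)\,\p_Z^2$.} We call the second case {\it spheroidal}.

\section{Ring--like coordinates}
\label{SecRing}

Let $P\sim z^4$. The separating coordinate $\zeta_*=1/z+O(z^{-3})$ places infinity at the origin. By evenness we may work in the first quadrant. There each $V_i$ is a function of $u_*$ plus a function of $v_*$. Regularity on the axes away from the origin, together with (\ref{AF}), shows that $V_1-u_*^{-2}$ and $V_2-v_*^{-2}$ are convergent power series in $u_*^2$ and $v_*^2$.

Flat space has a two--parameter family of such coordinates. To account for this we define $\zeta=\zeta_*+\dots$ by $(d\zeta/d\zeta_*)^2=1+c_1\zeta^2+c_2\zeta^4$ with real $c_1,c_2$, and in this coordinate we write
\begin{equation}\label{Vfh}
V_1=\frac{e^{-2p}}{u^2}=\frac1{u^2}-2f,\qquad V_2=\frac{e^{-2q}}{v^2}=\frac1{v^2}+2h,\qquad \delta=p-q .
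\end{equation}
The functions $f,h$ are again power series in $u^2,v^2$, because $u_*/u$ and $v_*/v$ are such series and equal $d\zeta_*/d\zeta$ on the respective axes. Both $f$ and $h$ solve (\ref{Darboux}) with $P=1+c_1\zeta^2+c_2\zeta^4$, since $u^{-2}$ and $v^{-2}$ do. Their lowest homogeneous terms are thus annihilated by $\p_u\p_v$.

On the complex line $\bar\zeta=0$ the one--form $V_2\,d\zeta=4\,d(1/\zeta)+2h\,d\zeta$ does not depend on $c_1,c_2$, while
\[
\frac1\zeta=\frac1{\zeta_*}-\frac{c_1}6\,\zeta_*-\Big(\frac{c_2}{10}+O(c_1^2)\Big)\zeta_*^3+\dots
\]
We can therefore choose $c_1$ and $c_2$ so that
\begin{equation}\label{Gauge}
h\big|_{\bar\zeta=0}=O(\zeta^4).
\end{equation}
We will show that $f$, $h$ and $\omega$ then vanish identically.

Introduce
\[
\xi=\frac{u^2-v^2}2,\qquad \eta=\frac{u^2+v^2}2,\qquad \rho R^n=\frac{uv^n}{|\zeta|^{2N}}\,\Phi,\qquad
\cX=\frac{\p_u}u+\frac{n\,\p_v}v-\frac{2N}{|\zeta|^2}(u\p_u+v\p_v).
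\]
Then $\Phi\to1$ at the origin. With $\Delta=\p_u^2+\p_v^2$ and $T=\frac12e^{4U}\rho^{-2}|\nabla\omega|^2$, the Einstein equations (\ref{Weq}) and (\ref{Seq}) become
\begin{align}
&(\Delta+2\cX)\Phi=2(N-1)(N-2)\,h\,\Phi,\label{PhiA}\\
&2\p_\xi\Phi+\nabla\Phi\cdot\nabla\delta+\Phi\left[(\Delta+\cX)\delta+2(N-2)h-T\right]=0.\label{PhiB}
\end{align}
To expand these equations we need the behavior of $\Phi$ and $T$ at the origin.

Equation (\ref{PhiA}) says that $|\zeta|^{-2N}\Phi$ solves a Laplace equation with the analytic potential $2n(n-1)h$ in a punctured ball of $\mathbb{R}^3\times\mathbb{R}^{2n+1}=\mathbb{R}^{2N+2}$. It differs from Hadamard's fundamental solution \cite{Had} by $o(|\zeta|^{-2N})$, which is a removable singularity. Hadamard's form of that solution then gives
\begin{equation}\label{Hadamard}
\Phi=\Phi^{(1)}+\Phi^{(2)}\,\eta^N\ln\eta,
\end{equation}
where $\Phi^{(1)},\Phi^{(2)}$ are convergent power series in $\xi,\eta$.

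For the rotation, write $\omega=u^2|\zeta|^{N-2}\psi$. The last equation in (\ref{E1}) becomes
\[
\Big(\Delta+\frac3u\p_u+\frac nv\p_v\Big)\psi+\nabla\chi\cdot\Big[\nabla\psi+\psi\,\nabla\ln\big(u^2|\zeta|^{N-2}\big)\Big]=0,\qquad
e^\chi=\frac{\Phi\,e^{4U}u^2}{\rho^2|\zeta|^4}.
\]
By (\ref{AF}), $\chi=O(|\zeta|^2)$ with the corresponding bounds on derivatives, and $\psi=O(|\zeta|^{-2})$. This is a Laplace equation on $\mathbb{R}^4\times\mathbb{R}^N$ with bounded lower--order coefficients. If $\psi=O(|\zeta|^a)$ with non--integer $a>-N-2$, the standard estimates for the Poisson equation show that $\psi$ is a regular harmonic function plus $O(|\zeta|^{a+1})$.

Iterating, we find that either $\psi$ vanishes to infinite order, or its leading term is a non--zero harmonic polynomial $\psi_l(u^2,v^2)$ of degree $2l$. In the second case the leading term of $T$ is
\begin{equation}\label{Tlead}
\frac12|\zeta|^{2N-2}\Big[(N-2)(N+2+4l)\,u^2\psi_l^2+|\zeta|^2\,u^{-2}\,|\nabla(u^2\psi_l)|^2\Big].
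\end{equation}
A non--zero harmonic polynomial is not divisible by $|\zeta|^2$. For $N\ge3$, therefore, (\ref{Tlead}) is a polynomial of degree at least $N$ in $\xi,\eta$ that is divisible by $\eta^{N-1}$ but not by $\eta^N$.

Now suppose that one of $f,h,T$ has a non--zero term, and let $|\zeta|^{2k-2}$ be the lowest order at which this happens. In this paragraph $f,h,T$ denote the terms of that order, $p=(\xi+\eta)f$, $q=(\xi-\eta)h$, and $w$ is the part of $\Phi$ of degree $k$ in $\xi,\eta$. Equations (\ref{PhiA}) and (\ref{PhiB}) give
\begin{align}
&(\Delta+2\cX)w=2(N-1)(N-2)h,\label{LinA}\\
&2\p_\xi w+(\Delta+\cX)\delta+2(N-2)h=T.\label{LinB}
\end{align}
If $k<N$ there is a third equation. In this case $\Phi=1+w+\dots$, because $\Delta+2\cX$ annihilates no homogeneous polynomial of degree $1,\dots,N-1$; see (\ref{Ops}). The terms of (\ref{Zeq}) quadratic in $U$ and $\omega$ are negligible, since $\nu>N-1\ge k$. Linearizing (\ref{Zeq}) with $\Theta=|\zeta|^2e^{-(w-p-nq)/N}$ gives
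\begin{equation}\label{LinC}
\p_\zeta^2(\zeta w)=\bar\zeta\Big(\frac{\p_\zeta p}u+\frac{in\,\p_\zeta q}v\Big),\qquad k<N .
\end{equation}
In Appendix \ref{AppAlg} we show that for $N\ge3$ these equations imply $f=h=T=0$, contradicting the choice of $k$.

Hence the analytic functions $f$ and $h$ vanish identically, and $T$ vanishes to infinite order. By (\ref{PhiA}), $|\zeta|^{-2N}(\Phi-1)$ is a regular harmonic function on $\mathbb{R}^{2N+2}$. By (\ref{PhiB}), $T=2\p_\xi\ln\Phi$ is analytic, so it is zero. It follows that $\omega=0$ and $\Phi=1-c|\zeta|^{2N}$ with constant $c$. The exact equation (\ref{Zeq}) now reads
\[
(\zeta\p_\zeta U)^2=\frac{N^2c\,|\zeta|^{2N}}{(1-c|\zeta|^{2N})^2}.
\]
The left side is non--negative on the axes, so $c=(m/4)^2$ with real $m$. Then $\zeta\p_\zeta U$ is real everywhere and $U$ depends only on $|\zeta|$. Integrating, and using $\Theta=|\zeta|^2\Phi^{-1/N}$, we find
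\begin{equation}
e^U=\frac{1-\frac m4|\zeta|^N}{1+\frac m4|\zeta|^N},\qquad
e^\sigma=\frac{(1+\frac m4|\zeta|^N)^{2/N}}{|\zeta|^2},\qquad \rho e^{-U}=ue^\sigma,\qquad R=ve^\sigma .
\end{equation}
This is the Tangherlini metric in inverted isotropic coordinates.

Its standard coordinates are defined on all of $\cQ$ by $r^2=g_{\phi\phi}+R^2$ and $\cos\theta=R/r$. By analyticity the metric has the Tangherlini form everywhere, and $m>0$ because there is a horizon. The map $(r,\theta)$ to the Tangherlini orbit space is a proper local isometry that is one--to--one near infinity, so it is an isometry.

We conclude that {\it for $D\ge6$ the only black hole with ring--like separable coordinates is the Tangherlini solution.} A black ring has three corners, so this already proves that its base is not separable.

\section{Spheroidal coordinates}
\label{SecSph}

It remains to treat the case of two corners, to which the bumpy black holes belong. Put the corners at $Z=\pm1$ and write $Z=-\cosh2(s-i\theta)$. Then $\cQ$ is the half--strip $s\ge0$, $0\le\theta\le\pi/2$, with the horizon at $s=0$, the $\phi$--axis at $\theta=0$ and the sphere axis at $\theta=\pi/2$. Repeated reflection extends $\lambda$ and the other metric components to analytic functions on the whole $(s,\theta)$ plane.

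In these coordinates $P$ is a real constant, so the $V_i$ separate. By (\ref{AF}), the functions $\sqrt\lambda$, $\rho/\sin\theta$ and $R/\cos\theta$ are uniformly asymptotic to the same multiple of $e^s$. This fixes the angular parts:
\begin{equation}\label{Vsph}
V_1=\frac1{\sin^2\theta}+b_1(s),\qquad V_2=\frac1{\cos^2\theta}+b_2(s),\qquad b_i(\infty)=0 .
\end{equation}
In this section a prime denotes $d/ds$.

\subsection*{Factorization of $\rho$ and $R$}

We will use the following fact twice. Let $\chi(s)$ be regular at $s=0$, tend to zero at infinity, and satisfy
\begin{equation}\label{SL}
(M\chi')'=cM\chi,\qquad c>0,\qquad M(0)=0,\qquad M>0\ \mbox{ for } s>0 .
\end{equation}
Then $M\chi\chi'$ starts at zero and is non--decreasing. Hence $\chi^2$ is non--decreasing, and so $\chi\equiv0$.

By (\ref{Weq}), the function $\Psi=\rho R^n/(\sin\theta\cos^n\theta)$ satisfies
\[
\Psi''+\p_\theta^2\Psi+2(\cot\theta-n\tan\theta)\,\p_\theta\Psi=\left[N^2+n(n-1)b_2\right]\Psi .
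\]
The angular operator is the Laplacian of $S^{2n+3}$, and $\Psi$ is smooth on this sphere. Let $\Psi_0(s)$ be its average and $\Psi_l(s)$ the coefficient of any non--constant harmonic. Both vanish at $s=0$, where $\Psi_0$ has a simple zero. The ratio $\Psi_l/\Psi_0$ tends to zero at infinity and obeys (\ref{SL}) with $M=\Psi_0^2$, so it vanishes. Thus $\rho R^n=\cW(s)\sin\theta\cos^n\theta$.

The first equation in (\ref{E1}) now becomes
\[
\left[\p_s^2+\Lambda\,\p_s+\p_\theta^2+(\cot\theta-n\tan\theta)\p_\theta\right]\ln\frac\rho{\sin\theta}=N,\qquad \Lambda=\frac{\cW'}{\cW}.
\]
Here the angular operator is the Laplacian of $S^{n+2}$. The function $\ln(\rho/\sin\theta)-\ln s$ is regular at the horizon. Its non--constant harmonics tend to zero at infinity and obey (\ref{SL}) with $M=\cW$, so they vanish too. Together with (\ref{Ham}) and (\ref{Vsph}), this gives
\begin{equation}\label{Fact}
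\begin{gathered}
\rho=F(s)\sin\theta,\qquad R=r(s)\cos\theta,\qquad e^{2U}=\frac H\lambda,\\
\lambda=r^2+\beta(s)\cos^2\theta,\qquad H=F^2-\alpha(s)\sin^2\theta .
\end{gathered}
\end{equation}
The functions $\alpha=-F^2b_1$ and $\beta=r^2b_2$ are analytic on the real line. Since $\nu>2$, the difference $H-\lambda$ tends to zero at infinity, and therefore
\begin{equation}\label{ab}
\alpha-\beta\to0\qquad\mbox{as }s\to\infty .
\end{equation}

\subsection*{The rotation}

Equation (\ref{E2}) expresses $\tau_{ab}=\frac12e^{4U}\rho^{-2}\p_a\omega\,\p_b\omega$ through the functions (\ref{Fact}). Subscripts on $\sigma$ and $U$ denote derivatives, and $C=\cot\theta-n\tan\theta$:
\begin{align}
\tau_{\theta\theta}&=\sigma_{ss}+\sigma_{\theta\theta}+\Lambda\sigma_s-C\sigma_\theta-N+2U_\theta(U_\theta-\cot\theta),\nonumber\\
\tau_{ss}&=\sigma_{ss}+\sigma_{\theta\theta}-\Lambda\sigma_s+C\sigma_\theta+\frac{F''}F+\frac{nr''}r+2U_s\Big(U_s-\frac{F'}F\Big),\label{Tau}\\
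\tau_{s\theta}&=-C\sigma_s-\Lambda\sigma_\theta+U_sU_\theta+\Big(\frac{F'}F-U_s\Big)(\cot\theta-U_\theta)-\frac{nr'}r\tan\theta .\nonumber
\end{align}
These expressions continue to complex $\theta$. They satisfy $\tau_{s\theta}^2=\tau_{ss}\tau_{\theta\theta}$, and for generic $s$ they have finite limits as $\theta\to i\infty$. We claim that
\begin{equation}\label{Claim}
\tau_{\theta\theta}\to0,\qquad\mbox{and hence}\qquad\tau_{s\theta}\to0,\qquad\mbox{as }\theta\to i\infty .
\end{equation}

To prove this, define
\[
e_a=\frac{H^2}\rho\,\p_a\omega=\frac{\lambda^2}\rho\left(g_{tt}\p_ag_{t\phi}-g_{t\phi}\p_ag_{tt}\right).
\]
This definition and (\ref{E1}) give
\begin{equation}\label{eEq}
e_ae_b=2H^2\lambda^2\tau_{ab},\qquad \p_a\Big(\frac{R^ne_a}{\lambda^2}\Big)=0,\qquad
\p_s\Big(\frac{\rho\,e_\theta}{H^2}\Big)=\p_\theta\Big(\frac{\rho\,e_s}{H^2}\Big).
\end{equation}
The numerator of $e_\theta$ vanishes on the $\phi$--axis. It also vanishes on the horizon, where $g_{tt}=-\Omega_Hg_{t\phi}$. So $e_\theta$ is analytic on the whole real plane. It is even about $\theta=0$ and odd about $\theta=\pi/2$. By (\ref{Tau}), $E=e_\theta^2$ is a polynomial in $\mu=\cos^2\theta$, and its coefficients are analytic for all real $s$.

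Suppose that (\ref{Claim}) fails. Then on some interval of large $s$ the polynomial $E$ has the even degree $2\deg(H\lambda)$. Shrinking the interval, we may assume that its roots are analytic in $s$ and have constant multiplicities. The root $\mu=0$ has odd multiplicity, so there is another root of odd multiplicity. It does not lie in $(0,1]$, where $e_\theta$ is an analytic function of $\mu$. Thus $E$ vanishes to odd order along a curve $\theta=\theta_0(s)$ with non--real $\theta_0$.

Shrinking the interval again, we may assume that each of $H,\lambda$ vanishes on this curve either identically or nowhere. There are four cases.
\begin{itemize}
\item $H=0$, $\lambda\ne0$. The double pole of (\ref{Tau}) gives $E=\lambda^2(\p_\theta H)^2\ne0$ on the curve, a contradiction.
\item $\lambda=0$, $H\ne0$. In the same way $E=-H^2(\p_s\lambda)^2=-(Hr^2\mu\,b_2')^2$ on the curve. So $b_2$ is constant, hence zero by (\ref{Vsph}). Then $\lambda$ has no zeros, a contradiction.
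\item $H=\lambda=0$. Both are linear in $\mu$, so $U$ depends only on $s$. By (\ref{E1}) so does $\tau_{ss}+\tau_{\theta\theta}=T$. The double pole of this trace must cancel, which requires $(\p_s\lambda)^2+(\p_\theta\lambda)^2=0$ on the curve. Hence $\theta_0'^2=-1$.
\item $H\lambda\ne0$. By the first equation in (\ref{eEq}), $e_a=(\theta-\theta_0)^j\hat e_a$, where $j$ is half an odd integer and $\hat e_a$ is holomorphic and not identically zero on the curve. The leading terms of the other two equations give $\hat e_\theta=\theta_0'\hat e_s$ and $\hat e_s=-\theta_0'\hat e_\theta$. Again $\theta_0'^2=-1$.
\end{itemize}
Thus $\theta_0=\theta_1\pm i(s-s_1)$ with real constants $\theta_1,s_1$. By analyticity in $s$, the function $E$ vanishes to odd order at generic points of this entire line. But the line passes through the real point $(s_1,\theta_1)$, near which $E$ is the square of a holomorphic function. This contradiction proves (\ref{Claim}).

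We now evaluate the limits, using $\tan\theta\to i$ and $\cot\theta\to-i$. With $A=\alpha'/2\alpha$ and $B=\beta'/2\beta$, equations (\ref{Tau}) and (\ref{Claim}) give
\begin{equation}
\begin{array}{|l|l|}
\hline
\mbox{Case}&\mbox{Consequence}\\ \hline
\alpha\equiv0,\ \beta\not\equiv0&B'+\Lambda B=4\\ \hline
\alpha\not\equiv0,\ \beta\equiv0&A=2r'/r\\ \hline
\alpha\not\equiv0,\ \beta\not\equiv0&B'+\Lambda B=0,\quad A+nB=0\\ \hline
\end{array}
\end{equation}
In the first case $(\cW B)'=4\cW$, so $|\beta|$ increases at large $s$. In the second case $\alpha\propto r^4$. Both contradict (\ref{ab}). In the third case $\alpha\beta^n$ is a non--zero constant, so $\beta(0)\ne0$. The constant $\cW B$ then vanishes at $s=0$, and $A=B=0$. Using (\ref{ab}), and including the case $\alpha\equiv\beta\equiv0$, we obtain
\begin{equation}
\alpha=\beta=\mbox{const}.
\end{equation}

\subsection*{The radial functions}

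With $\cW=Fr^n$, the first two equations in (\ref{E1}) reduce to
\[
\Big(\cW\frac{F'}F\Big)'=N\cW,\qquad \Big(\cW\frac{r'}r\Big)'=\Big[N+\frac{(n-1)\beta}{r^2}\Big]\cW .
\]
The second of these says that
\begin{equation}\label{Ydef}
Y\equiv\frac Fr\Big(\frac{r'}F\Big)'=N+(n-1)\frac{\beta-r'^2}{r^2}-\frac{2r'F'}{rF}.
\end{equation}
Differentiating the right side and using both equations gives $Y'=-2\Lambda Y$. So $\cW^2Y$ is constant. Since $Y$ is bounded at the horizon, $Y\equiv0$. Then $r'/F$ is constant, and it equals one by the asymptotics. Integrating (\ref{Ydef}) we find
\begin{equation}\label{Delta}
r'=F,\qquad F^2=r^2+\beta-m\,r^{1-n}.
\end{equation}
Here $m>0$, because $F=0$ and $r^2+\beta=\lambda>0$ at the corner $s=\theta=0$.

Substituting into (\ref{Tau}) gives
\begin{equation}
\tau_{\theta\theta}=\frac{2\beta\,m^2r^{2-2n}F^2\cos^2\theta}{H^2\lambda^2}.
\end{equation}
Since $\tau_{\theta\theta}\ge0$, we have $\beta=a^2$ with real $a$. This determines $\p_\theta\omega$ up to the sign of $a$, and $\omega$ vanishes on the axis, so
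\begin{equation}\label{omega}
\omega=-\frac{a\,m\,r^{1-n}\sin^2\theta}H .
\end{equation}
Equations (\ref{Fact}), (\ref{Delta}) and (\ref{omega}) describe the exterior of the metric (\ref{MPmetric}).

We conclude that {\it a black hole with spheroidal separable coordinates is a Myers--Perry solution.} Conversely, that solution is separable by (\ref{MPV}). This completes the proof of the theorem.

\section{Conclusions}

For $D\ge6$, separability of the base singles out the Myers--Perry metric among regular vacuum black holes with $\mathbb{R}\times U(1)\times SO(D-3)$ symmetry. No ansatz with a separable base can therefore produce a ring, a Saturn, a bumpy black hole, or the conically singular $S^2\times S^{D-4}$ black holes of \cite{S2}. The proof also shows that $\dim\cP=1$ for every Myers--Perry black hole with $a\ne0$, which extends the perturbative result of \cite{Ch} to all values of the spin. The argument of Section \ref{SecRing} fails in five dimensions, as it must, because it divides by $N-2=D-5$ and uses $N\ge3$.

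The theorem also excludes hidden symmetries of the full metric. An invariant conformal Killing tensor of the spacetime restricts at $p_t=0$ to one of the base. If the base is not separable, the tensor is therefore a trivial one plus $p_t$ times an invariant conformal Killing vector. That vector has no component along $\cQ$, since the square of such a component would make the base separable. It is then a constant combination of $\p_t$ and $\p_\phi$. Thus, apart from Myers--Perry, the black holes in this class have no invariant Carter--like constant quadratic in the momenta, even for null geodesics.

We have not considered Killing tensors of higher rank, tensors that are not invariant under the isometries, or rotation in several planes. The supersymmetric question raised in \cite{Ch} is also outside the scope of this paper.

\appendix
\numberwithin{equation}{section}

\section{Einstein equations and the Myers--Perry black hole}
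\label{AppEq}

Let $G$ be the $(t,\phi)$ block of (\ref{Metric}), and define $W=\rho R^n$ and $L=W^{-1}\p_a(W\p_a\,\cdot\,)$. The standard reduction of the Ricci tensor gives $\p_a(WG^{-1}\p_aG)=0$ along $t,\phi$ and an equation for $R$ along the sphere. In components,
\begin{equation}\label{E1}
L\ln\rho=0,\qquad L\ln R=(n-1)V_2,\qquad LU=-T,\qquad \p_a\big(We^{4U}\rho^{-2}\p_a\omega\big)=0 .
\end{equation}
Here $T$ is the flat trace of $\tau_{ab}=\frac12e^{4U}\rho^{-2}\p_a\omega\,\p_b\omega$. The components along $\cQ$ give
\begin{equation}\label{E2}
\tau_{ab}=\delta_{ab}\Delta\sigma+\nabla_a\nabla_b\ln W+\p_aU\p_bU+\p_a(\ln\rho-U)\,\p_b(\ln\rho-U)+n\,\p_a\ln R\;\p_b\ln R .
\end{equation}
The Hessian in (\ref{E2}) is that of $\lambda(du^2+dv^2)$. All other gradients and contractions on $\cQ$ are flat.

We use three consequences. The first two follow from (\ref{E1}):
\begin{align}
\Delta W&=n(n-1)V_2W,\label{Weq}\\
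\tfrac12L\ln(V_2/V_1)&=T-(n-1)V_2 .\label{Seq}
\end{align}
The third is the $\zeta\zeta$ component of (\ref{E2}). In terms of $\Theta=e^{-\sigma-U/N}=(WV_1^{1/2}V_2^{n/2})^{-1/N}$ it reads
\begin{equation}\label{Zeq}
N\frac{\p_\zeta^2\Theta}\Theta=V_1^{1/2}\p_\zeta^2V_1^{-1/2}+n\,V_2^{1/2}\p_\zeta^2V_2^{-1/2}+\frac{N+1}N(\p_\zeta U)^2-\tau_{\zeta\zeta}.
\end{equation}

The Myers--Perry metric with one rotation is \cite{MP}
\begin{equation}\label{MPmetric}
\begin{split}
ds^2={}&-dt^2+\frac{m\,r^{1-n}}\lambda\left(dt+a\sin^2\theta\,d\phi\right)^2+\lambda\Big(\frac{dr^2}{F^2}+d\theta^2\Big)\\
&+(r^2+a^2)\sin^2\theta\,d\phi^2+r^2\cos^2\theta\,d\Omega_n^2,
\end{split}
\end{equation}
with $\lambda=r^2+a^2\cos^2\theta$ and $F^2=r^2+a^2-mr^{1-n}$. The case $a=0$ is the Tangherlini solution. In the isothermal coordinates $s=\int dr/F$ and $\theta$, the potentials separate:
\begin{equation}\label{MPV}
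V_1=\frac1{\sin^2\theta}-\frac{a^2}{F^2},\qquad V_2=\frac1{\cos^2\theta}+\frac{a^2}{r^2}.
\end{equation}

\section{The leading--order equations}
\label{AppAlg}

Here we show that (\ref{LinA})--(\ref{LinC}) imply $f=h=T=0$ when $N\ge3$. For a homogeneous polynomial in $\xi,\eta$, a subscript $j$ denotes the coefficient of $\eta^j$ at $\xi=1$. At $\xi=1$ the operators act as
\begin{equation}\label{Ops}
\begin{split}
\Delta(\xi^{k-j}\eta^j)&=2j(2k-j)\,\eta^{j-1}+2(k-j)(k-j-1)\,\eta^{j+1},\\
\cX(\xi^{k-j}\eta^j)&=-N(2k-j)\,\eta^{j-1}-(N-2)(k-j)\,\eta^j .
\end{split}
\end{equation}
The lowest coefficient of $\Delta+2\cX$ is $2(j-N)(2k-j)$. Hence a homogeneous polynomial of degree $k\ge1$ in its kernel is divisible by $\eta^N$.

By (\ref{Hadamard}), $w$ may contain a term $\tilde w\ln\eta$ with $\tilde w$ a polynomial. Equation (\ref{LinB}) gives $\p_\xi\tilde w=0$, so $\tilde w\propto\eta^k$. Equation (\ref{LinA}) then gives $\tilde w=0$ unless $k=N$. For $k=N$ this term enters only (\ref{LinA}), at order $\eta^{N-1}$, and we do not use that order when $k=N$. So we may treat $w$ as a polynomial.

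Since $\p_u\p_vf=0$, the polynomial $f$ is a combination of $(\xi\pm\eta)^{k-1}$. It is determined by $f_0$ and $f_1$, and
\begin{equation}\label{Sep}
f_2=\tfrac12(k-1)(k-2)f_0,\qquad f_3=\tfrac16(k-2)(k-3)f_1 .
\end{equation}
The same holds for $h$. We also have $p_j=f_j+f_{j-1}$ and $q_j=h_j-h_{j-1}$. By (\ref{Tlead}), $T_j=0$ for $j<N-1$, and $T=0$ if $k\le N$.

The orders $\eta^{-1},\eta^0,\eta^1$ of (\ref{LinA}) and the orders $\eta^{-1},\eta^0$ of (\ref{LinB}) give
\begin{equation}
\begin{gathered}
w_0=0,\qquad (2k-1)w_1=-(N-2)h_0,\qquad (k-1)(2w_2+w_1)=-(N-1)h_1,\\
\delta_0=0,\qquad (2k-1)\delta_1=2h_0 .
\end{gathered}
\end{equation}
In the last equation of each line we divided by $N-2$. For $k=1$, condition (\ref{Gauge}) and $\delta_0=0$ already give $f=h=0$.

For $k\ge2$ write $h_0=(2k-1)\kappa$ and $h_1=2(k-1)\kappa+\gamma$. Then
\begin{equation}\label{Param}
f_0=h_0,\qquad f_1=\gamma-2(k-1)\kappa,\qquad \delta_1=2\kappa,\qquad \delta_2=2\gamma,\qquad w_1=-(N-2)\kappa .
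\end{equation}
It suffices to show that $\gamma=\kappa=0$. For $k=2$, condition (\ref{Gauge}) gives $\kappa=0$. Once $\gamma=0$ is known, we also have
\begin{equation}\label{Second}
\begin{gathered}
w_2=-\tfrac12N\kappa,\qquad h_2=\tfrac12(k-1)(k-2)(2k-1)\kappa,\\
\delta_3=\tfrac13(k-1)(k-2)(4k+3)\kappa .
\end{gathered}
\end{equation}
Let $d_k=(k-2)(2k-3)(2k+1)$, which is non--zero for $k\ge3$.

\medskip\noindent
{\it The case $2\le k<N$.} In (\ref{LinC}) set $\bar\zeta=2$ and $\zeta=2\epsilon$, so that $\xi=1+\epsilon^2$ and $\eta=2\epsilon$. The equation becomes
\[
\tfrac12\p_\epsilon^2(\epsilon w)=\frac{\p_\epsilon p}{1+\epsilon}+\frac{n\,\p_\epsilon q}{1-\epsilon},
\]
and its first two orders in $\epsilon$ are
\begin{equation}
w_1=p_1+nq_1,\qquad 6w_2=4(p_2+nq_2)+k(p_0+nq_0)-p_1+nq_1 .
\end{equation}
By (\ref{Param}), $p_1=\gamma+\kappa$ and $q_1=\gamma-\kappa$, so the first relation gives $\gamma=0$. In the second we insert $p_0=q_0=h_0$, $p_2=q_2=h_2-h_1$ and (\ref{Second}). It reduces to $Nd_k\kappa=0$.

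\medskip\noindent
{\it The case $k\ge N$.} The order $\eta^1$ of (\ref{LinB}) is
\[
2(k-1)w_1+2(4-N)(k-1)\delta_2-(N-2)(k-1)\delta_1+2(N-2)h_1=0 .
\]
By (\ref{Param}) this reduces to
\begin{equation}
\left[N-2-2(N-4)(k-1)\right]\gamma=0 .
\end{equation}
The bracket is positive for $N=3,4$ and negative for $k\ge N\ge5$. Hence $\gamma=0$. The order $\eta^2$ of (\ref{LinB}) is then
\[
2(k-2)w_2+(6-N)(2k-3)\delta_3+2(k-1)(k-2)\delta_1+2(N-2)h_2=T_2,
\]
and by (\ref{Second}) it reduces to
\begin{equation}
\tfrac13\,d_k\left[6-(N-6)(2k-3)\right]\kappa=T_2 .
\end{equation}
If $N\ge4$, then $T_2=0$. The bracket is non--zero because the odd number $2k-3\ge5$ does not divide 6, so $\kappa=0$. If $k=N=3$, then $T_2=0$ and the bracket equals 15, so again $\kappa=0$. Finally, if $N=3<k$, the coefficient $w_3$ drops out of the order $\eta^2$ of (\ref{LinA}), which reads
\begin{equation}
(k-2)\left[(k-1)w_1-w_2\right]=2h_2 .
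\end{equation}
By (\ref{Param}) and (\ref{Second}) this is $d_k\kappa=0$.

\medskip
Thus $f=h=0$ in all cases. Suppose that $T\ne0$. Then $k>N$, and by (\ref{LinA}) $w$ is a polynomial in the kernel of $\Delta+2\cX$, so it is divisible by $\eta^N$. By (\ref{LinB}) so is $T=2\p_\xi w$, which contradicts (\ref{Tlead}). Therefore $T=0$.

\end{document}
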